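# A Short Proof of Threshold Optimality for Sampling the Wiener Process over a Channel with Random Delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Wiener process is sampled causally under a frequency constraint, and the samples reach an estimator through a queue with i.i.d. transmission times. Sun, Polyanskiy, and Uysal-Biyikoglu showed that a threshold policy minimizes the mean square error, and they determined the threshold and the minimum. We derive their theorem from two elementary lemmas. The first, a telescoping identity, shows that delivering each sample at the end of its transmission, rather than at the start, adds exactly the mean transmission time to the long-run error. The second bounds the remaining error by completing a square and applying Jensen's inequality. Both hold whether or not samples wait in the queue. No optimal stopping theory, Markov decision theory, or duality theorem is needed.

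## I. Introduction

A sensor observes a standard Wiener process $W_t$ and samples it at times $0\le S_1\le S_2\le\cdots$. The samples pass through a work-conserving first-in, first-out queue. Their transmission times $Y_1,Y_2,\ldots\ge0$ are i.i.d., independent of $W$, and satisfy $\mathbb E[Y_i^2]<\infty$. Sample $i$ starts transmission at time $G_i$ and is delivered at time $D_i$, where

$$G_i=\max(S_i,D_{i-1}),\qquad D_i=G_i+Y_i,\qquad S_0=G_0=D_0=Y_0=0.$$

As in [1], the estimator holds the latest delivered value:

$$\hat W_t=W_{S_i},\qquad t\in[D_i,D_{i+1}).$$

The sensor seeks to minimize the long-run mean square error while sampling at an average frequency of at most $f_{\max}$.

Sun, Polyanskiy, and Uysal-Biyikoglu solved this problem in [1]; see also the journal version [2]. Their proof first excludes policies that queue samples. It then rewrites the objective as a ratio, linearizes the ratio, and splits a Lagrangian into per-sample problems using sufficient statistics. These problems are solved with excessive functions and the Itô–Tanaka–Meyer formula. A last step shows that there is no duality gap.

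This paper instead bounds the error of an arbitrary policy directly on $[0,T]$. Its contributions are the following:

- An exact identity (Lemma 1) replaces all the delivery delays by a single independent delay. It accounts for the term $\mathbb E[Y]$ in the optimal value.
- One convexity inequality (Lemma 2) replaces both the optimal stopping argument and the exclusion of queued samples. Summing it over the samples gives the sharp lower bound.
- The theorem of [1] follows under its original hypotheses. The tools are Itô's formula for a polynomial, optional sampling, the strong Markov property, and basic renewal theory. No lemma of [1] or [2] is assumed.

## II. Related Work

One line of work concerns channels without delay, where threshold sampling was studied in [3]–[5]. Closest in method is Fukasawa's work on discretizing stochastic integrals [6]. There, Itô's formula turns the squared error into fourth moments, and elementary moment inequalities give sharp lower bounds that hitting times attain. Lemma 2 follows this idea. It must also handle the transmission time, during which no other sample can be sent, and the staleness of queued samples.

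A second line of work builds on [1], [2]. Ornee and Sun [7] treat the Ornstein–Uhlenbeck process by a free boundary method and Lagrangian duality, and recover the Wiener policy as a limit. Tang, Sun, and Tassiulas [8] use the theorem to learn the threshold online. Pan, Sun, and Shroff [9] treat packet losses through a sequence of optimal stopping problems. We know of no earlier proof of the theorem that avoids optimal stopping theory and duality.

Several ingredients below come from [1]. The square $(x^2-\beta)^2$ appears in the proof of its Lemma 5, in the gap between a value function and a reward. The additive term $\mathbb E[Y]$ is obtained there, by expanding a fourth power, for policies that never queue. Our evaluation of the threshold policy in Section IV-D is essentially the computation in [1]. The new part is the proof of the lower bound.

## III. Main Result

A policy is *causal* if each $S_i$ is a finite stopping time for the usual augmentation of the filtration

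$$\sigma(U,\,Y_1,\ldots,Y_{i-1},\,W_s:s\le t),\qquad t\ge0,$$

where $U$ is an independent random seed. This covers the policies of [1], because the idle/busy history of the channel before sample $i$ is determined by the earlier sampling times and $Y_1,\ldots,Y_{i-1}$.

Following [1], let $\Pi$ be the set of causal policies whose inter-sampling times are *regenerative*. This means that finite random integers $0\le k_1<k_2<\cdots$ cut the sequence $(S_{i+1}-S_i)_{i\ge0}$ into an initial block followed by i.i.d. blocks, with $\mathbb E[S_{k_1}^2]<\infty$ and $0<\mathbb E[(S_{k_2}-S_{k_1})^2]<\infty$.

Write $J(T)=\mathbb E\int_0^T(W_t-\hat W_t)^2dt$. For $f_{\max}\in(0,\infty]$, the problem is

$$\mathsf{mmse}_{\rm opt}=\inf_{\pi\in\Pi}\ \limsup_{T\to\infty}\frac{J(T)}T\qquad\text{s.t.}\qquad\liminf_{n\to\infty}\frac{\mathbb E[S_n]}n\ge\frac1{f_{\max}}.\tag{1}$$

The *threshold policy* with parameter $\beta$ is

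$$S_{i+1}=\inf\{t\ge S_i+Y_i:\ |W_t-W_{S_i}|\ge\sqrt\beta\}.\tag{2}$$

Let $Y$ be a copy of $Y_1$ that is independent of everything else, and put

$$\ell=\max(1/f_{\max},\ \mathbb E[Y]).$$

**Theorem 1** (Sun, Polyanskiy, and Uysal-Biyikoglu [1]). *If $\ell>0$, the equation*

$$\mathbb E[\max(\beta,W_Y^2)]=\max\left(\frac1{f_{\max}},\ \frac{\mathbb E[\max(\beta^2,W_Y^4)]}{2\beta}\right)\tag{3}$$

*has exactly one root $\beta>0$. For this $\beta$, policy (2) is feasible and optimal for (1), and*

$$\mathsf{mmse}_{\rm opt}=\frac{\mathbb E[\max(\beta^2,W_Y^4)]}{6\,\mathbb E[\max(\beta,W_Y^2)]}+\mathbb E[Y].\tag{4}$$

*Proof.* The proof occupies Section IV.

When $\ell=0$, there is neither delay nor constraint, and the statement in [1] is read as the limit $\beta\downarrow0$. This case is also covered: Section IV-D shows that policy (2) then has error $\beta/6$ for each $\beta>0$, so the infimum is $0$.

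## IV. Proof of the Main Result

The proof has four steps. We remove the delivery delay, solve (3), bound the error of every feasible policy from below, and check that (2) meets the bound.

Let $(\mathcal F_t)$ be the usual augmentation of $\sigma(U,Y_1,Y_2,\ldots,W_s:s\le t)$. In this filtration $W$ is a Wiener process, each $Y_i$ is $\mathcal F_0$-measurable, and $S_i,G_i,D_i$ are stopping times. Causality also gives, for $i\ge1$,

$$Y_i\ \text{ is independent of }\ (W,S_1,\ldots,S_i,G_i),\tag{5}$$

where $W$ denotes the whole path. We write $x\wedge y=\min(x,y)$ and $x_+=\max(x,0)$.

We use the renewal–reward theorem in the following form.¹ Let $C(t)\ge0$ be a nondecreasing process. Let $t_1\le t_2\le\cdots$ be finite random times such that the pairs $(t_{j+1}-t_j,\ C(t_{j+1})-C(t_j))$ are i.i.d., with $\mathbb E[C(t_2)]<\infty$ and $0<\mathbb E[t_2-t_1]\le\infty$. Then

$$\frac{C(t)}t\to\frac{\mathbb E[C(t_2)-C(t_1)]}{\mathbb E[t_2-t_1]}\quad\text{a.s.},$$

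and $\mathbb E[C(t)]/t$ has the same limit.

> ¹ This is [10, Theorem 3.6.1], with an initial cycle and an infinite mean cycle length allowed. The proof is the same. The strong law gives the a.s. limit, and Fatou's lemma bounds the means from below. For the upper bound, $C(t)\le C(t_{\nu+1})$ with $\nu=\min\{j:t_{j+1}-t_1>t\}$; apply Wald's identity and the elementary renewal theorem.

### A. Removing the Delivery Delay

Consider a fictitious estimator that receives each sample as soon as its transmission starts:

$$\tilde W_t=W_{S_i},\qquad t\in[G_i,G_{i+1}).$$

Let $a(t)=\mathbb E[(W_t-\tilde W_t)^2]$ and $A(T)=\int_0^Ta(t)\,dt$. At negative times, set $\tilde W$, $a$, and $A$ equal to zero.

**Lemma 1.** *For every causal policy with $G_n\to\infty$ a.s., and every $t\ge0$,*

$$\mathbb E[(W_t-\hat W_t)^2]=\mathbb E[(W_t-\tilde W_{t-Y})^2]=\mathbb E[Y\wedge t]+\mathbb E[a(t-Y)].$$

*Proof.* Deferred to Appendix A.

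Integrating gives $J(T)=\int_0^T\mathbb E[Y\wedge t]\,dt+\mathbb E[A(T-Y)]$. Fatou's lemma and the bound $A(T-Y)\le A(T)$ then yield, respectively,

$$\liminf_{T\to\infty}\frac{J(T)}T\ge\mathbb E[Y]+\liminf_{T\to\infty}\frac{A(T)}T,\qquad\limsup_{T\to\infty}\frac{J(T)}T\le\mathbb E[Y]+\limsup_{T\to\infty}\frac{A(T)}T.\tag{6}$$

It therefore suffices to study $A(T)/T$.

### B. The Threshold Equation

For $\beta\ge0$, define

$$L=\mathbb E[\max(\beta,W_Y^2)],\qquad M=\mathbb E[\max(\beta^2,W_Y^4)],\qquad\kappa=\beta^2-\mathbb E[(W_Y^2-\beta)_+^2].$$

These are finite and continuous in $\beta$, since $\mathbb E[W_Y^4]=3\mathbb E[Y^2]<\infty$. Squaring the identity $(W_Y^2-\beta)_+=\max(\beta,W_Y^2)-\beta$ gives $M=2\beta L-\kappa$. Hence, for $\beta>0$, equation (3) is equivalent to

$$\min(L-1/f_{\max},\ \kappa)=0.\tag{7}$$

Both $\kappa$ and $L$ increase strictly to infinity with $\beta$; for $L$, note that $\mathbb P(W_Y^2<\beta)>0$ whenever $\beta>0$. At $\beta=0$, the left side of (7) equals $\min(\mathbb E[Y]-1/f_{\max},-3\mathbb E[Y^2])$, which is negative because $\ell>0$. So (3) has exactly one positive root. Fix $\beta$ to be this root.

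By (7), $\kappa\ge0$ and $L\ge1/f_{\max}$. If $\kappa>0$, then $L=1/f_{\max}$, and $L\ge\mathbb E[W_Y^2]=\mathbb E[Y]$ shows that $L=\ell$. Thus, whether or not $\kappa$ vanishes,

$$2\beta-\frac\kappa\ell=2\beta-\frac\kappa L=\frac ML.\tag{8}$$

### C. Lower Bound for All Feasible Policies

Let $q(y)=\mathbb E[(W_y^2-\beta)_+^2]$, so that $\mathbb E[q(Y)]=\beta^2-\kappa$.

**Lemma 2.** *For every causal policy, every $T>0$, and every $i\ge0$,*

$$\mathbb E\int_{G_i\wedge T}^{G_{i+1}\wedge T}\big[6(W_t-W_{S_i})^2-2\beta\big]dt\ \ge\ \mathbb E\big[q(Y_i)\mathbf 1_{\{D_i\le T\}}\big]-\beta^2\,\mathbb P(G_i\le T).\tag{9}$$

*Proof.* Deferred to Appendix B.

Take any feasible policy. Apply the renewal–reward theorem with $C(t)=S_{\lfloor t\rfloor}$ and $t_j=k_j$. It shows that $S_n/n$ converges a.s. to $\lim_n\mathbb E[S_n]/n\ge1/f_{\max}$. Since $G_n\ge\max(S_n,\ Y_1+\cdots+Y_{n-1})$, we get

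$$\liminf_{n\to\infty}G_n/n\ge\ell\quad\text{a.s.}\tag{10}$$

The right side of (9) equals $-\beta^2$ for $i=0$. For $i\ge1$, by (5), it equals

$$-\kappa\,\mathbb P(G_i\le T)-\mathbb E\big[q(Y_i)\mathbf 1_{\{G_i\le T<D_i\}}\big].$$

The events $\{G_i\le T<D_i\}$ are disjoint, and $\kappa\ge0$. Summing (9) over $i=0,\ldots,n$ therefore gives

$$6A(T)\ \ge\ 2\beta\,\mathbb E[G_{n+1}\wedge T]-n\kappa-\beta^2-\mathbb E\Big[\max_{1\le i\le n}q(Y_i)\Big].\tag{11}$$

Choose $n=\lceil T/\ell\rceil$ and let $T\to\infty$. By (10) and bounded convergence, $\mathbb E[G_{n+1}\wedge T]/T\to1$. The last expectation in (11) is $o(n)$, because $q(Y)$ is integrable and this expectation is at most $K+n\,\mathbb E[(q(Y)-K)_+]$ for every $K>0$. With (8), we obtain

$$\liminf_{T\to\infty}\frac{6A(T)}T\ge2\beta-\frac\kappa\ell=\frac ML.$$

By (6), every feasible policy satisfies

$$\liminf_{T\to\infty}\frac{J(T)}T\ge\frac M{6L}+\mathbb E[Y].\tag{12}$$

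### D. The Threshold Policy Attains the Bound

For any $\beta>0$, let $\theta=\inf\{t\ge Y:W_t^2\ge\beta\}$. Optional sampling gives (Appendix C)

$$\mathbb E[\theta^2]<\infty,\qquad\mathbb E[\theta]=L,\qquad\mathbb E\int_0^\theta W_t^2\,dt=\frac M6.\tag{13}$$

Under policy (2) no sample waits, so $G_i=S_i$. By the strong Markov property, the pairs

$$\Big(S_{i+1}-S_i,\ \int_{S_i}^{S_{i+1}}(W_t-\tilde W_t)^2dt\Big),\qquad i\ge1,$$

are i.i.d. copies of $(\theta,\int_0^\theta W_t^2dt)$. The pair for $i=0$ has the same form with $Y$ replaced by $0$. Hence the policy lies in $\Pi$, with $k_j=j$, and $\mathbb E[S_n]/n\to L$. The renewal–reward theorem gives $A(T)/T\to M/(6L)$, and so, by (6),

$$\lim_{T\to\infty}\frac{J(T)}T=\frac M{6L}+\mathbb E[Y].$$

At the root of (3) we have $L\ge1/f_{\max}$. The policy is then feasible and attains (12), which proves Theorem 1. ∎

## V. Conclusion

The optimality of threshold sampling over a channel with random delay follows from a telescoping identity and a convexity inequality. Regeneration and the frequency constraint enter the lower bound only through (10). Consequently, (12) also holds for every causal policy with $\liminf_n S_n/n\ge1/f_{\max}$ a.s., regenerative or not.

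## References

[1] Y. Sun, Y. Polyanskiy, and E. Uysal-Biyikoglu, "Remote estimation of the Wiener process over a channel with random delay," in *Proc. IEEE ISIT*, 2017. Full version: arXiv:1701.06734.

[2] Y. Sun, Y. Polyanskiy, and E. Uysal, "Sampling of the Wiener process for remote estimation over a channel with random delay," *IEEE Trans. Inf. Theory*, vol. 66, 2020. arXiv:1707.02531.

[3] K. J. Åström and B. M. Bernhardsson, "Comparison of Riemann and Lebesgue sampling for first order stochastic systems," in *Proc. IEEE CDC*, 2002.

[4] M. Rabi, G. V. Moustakides, and J. S. Baras, "Adaptive sampling for linear state estimation," *SIAM J. Control Optim.*, vol. 50, 2012. arXiv:0904.4358.

[5] K. Nar and T. Başar, "Sampling multidimensional Wiener processes," in *Proc. IEEE CDC*, 2014.

[6] M. Fukasawa, "Efficient discretization of stochastic integrals," *Finance Stoch.*, vol. 18, 2014. arXiv:1204.0637.

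[7] T. Z. Ornee and Y. Sun, "Sampling and remote estimation for the Ornstein-Uhlenbeck process through queues: Age of information and beyond," *IEEE/ACM Trans. Netw.*, vol. 29, 2021. arXiv:1902.03552.

[8] H. Tang, Y. Sun, and L. Tassiulas, "Sampling of the Wiener process for remote estimation over a channel with unknown delay statistics," arXiv:2207.08020, 2022.

[9] J. Pan, Y. Sun, and N. B. Shroff, "Sampling for remote estimation of the Wiener process over an unreliable channel," arXiv:2310.11037, 2023.

[10] S. M. Ross, *Stochastic Processes*, 2nd ed. Wiley, 1996.

## Appendix A: Proof of Lemma 1

Fix $t$ and let $\Delta_i=(W_t-W_{S_i})^2-(W_t-W_{S_{i-1}})^2$. The sequences $D_i$ and $G_i$ are nondecreasing, so telescoping gives

$$(W_t-\hat W_t)^2=W_t^2+\sum_{i\ge1}\Delta_i\mathbf 1_{\{G_i+Y_i\le t\}},$$

$$(W_t-\tilde W_{t-Y})^2=W_t^2+\sum_{i\ge1}\Delta_i\mathbf 1_{\{G_i+Y\le t\}}.$$

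By (5), the triples $(\Delta_i,G_i,Y_i)$ and $(\Delta_i,G_i,Y)$ have the same law. The two series therefore have equal expectations term by term.

If $Y=0$ a.s., the series are identical. Otherwise, in each series the sum of the absolute values is at most

$$4\sup_{s\le t}W_s^2\cdot\#\{i\ge1:Y_1+\cdots+Y_{i-1}\le t\}.$$

The two factors are independent and integrable, the second being a renewal count. So expectation and summation may be interchanged, which proves the first equality.

For the second, condition on $Y=y$. If $y\le t$, the increment $W_t-W_{t-y}$ is independent of the $\mathcal F_{t-y}$-measurable variable $W_{t-y}-\tilde W_{t-y}$. Hence $\mathbb E[(W_t-\tilde W_{t-y})^2]=y+a(t-y)$. If $y>t$, this expectation is $\mathbb E[W_t^2]=t$. ∎

## Appendix B: Proof of Lemma 2

The function $\psi(u)=(u-\beta)_+^2$ is convex and nondecreasing, with $\psi(0)=0$. For $u,v\ge0$, it satisfies

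$$\psi(u)\le(u-\beta)^2\le\psi(u)+\beta^2,\qquad\psi(u+v)\ge\psi(u)+\psi(v).\tag{14}$$

Consider the martingale $X_t=W_t-W_{t\wedge S_i}$ and the bounded stopping times

$$\sigma=G_i\wedge T\ \le\ \rho=D_i\wedge T\ \le\ \tau=G_{i+1}\wedge T.$$

All variables below are integrable, since $\sup_{t\le T}|X_t|$ has moments of every order. On $\{G_i\le T\}$ we have $\sigma\ge S_i$, and off this event $\sigma=\tau$. Itô's formula for $(x^2-\beta)^2$, followed by (14), gives

$$\begin{aligned}\mathbb E\int_\sigma^\tau(6X_t^2-2\beta)\,dt&=\mathbb E\big[(X_\tau^2-\beta)^2-(X_\sigma^2-\beta)^2\big]\\&\ge\mathbb E[\psi(X_\tau^2)]-\mathbb E[\psi(X_\sigma^2)]-\beta^2\,\mathbb P(G_i\le T).\end{aligned}\tag{15}$$

Write $X_\rho=X_\sigma+\xi$, where $\xi=W_\rho-W_\sigma$. The duration $\rho-\sigma=Y_i\wedge(T-\sigma)$ is $\mathcal F_\sigma$-measurable. Given $\mathcal F_\sigma$, the variable $\xi$ is therefore centered Gaussian with variance $\rho-\sigma$. Also, $\psi(X_t^2)$ is a submartingale, because $x\mapsto\psi(x^2)$ is convex. Hence

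$$\begin{aligned}\mathbb E[\psi(X_\tau^2)]&\ge\mathbb E[\psi(X_\rho^2)]&&\text{(optional sampling)}\\&=\tfrac12\,\mathbb E\big[\psi((X_\sigma+\xi)^2)+\psi((X_\sigma-\xi)^2)\big]&&\text{(symmetry of }\xi)\\&\ge\mathbb E[\psi(X_\sigma^2+\xi^2)]&&\text{(convexity of }\psi)\\&\ge\mathbb E[\psi(X_\sigma^2)]+\mathbb E[q(\rho-\sigma)]&&\text{(by (14))}.\end{aligned}$$

Finally, $q\ge0$, and $\rho-\sigma=Y_i$ on $\{D_i\le T\}$. Substituting into (15) gives (9). ∎

## Appendix C: Proof of (13)

If $\theta>Y+k$, the first $k$ unit-time increments of $W$ after time $Y$ are all smaller than $2\sqrt\beta$ in absolute value. Thus $\mathbb P(\theta>Y+k)\le\mathbb P(|W_1|<2\sqrt\beta)^k$. Together with $\mathbb E[Y^2]<\infty$, this gives $\mathbb E[\theta^2]<\infty$.

Next, $|W_{t\wedge\theta}|\le\sqrt\beta+\sup_{s\le Y}|W_s|$. This bound has a finite fourth moment, since by scaling

$$\mathbb E\Big[\sup_{s\le Y}W_s^4\Big]=\mathbb E[Y^2]\ \mathbb E\Big[\sup_{s\le1}W_s^4\Big]<\infty.$$

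With $Y$ revealed at time zero, stop the martingales $W_t^2-t$ and $W_t^4-6\int_0^tW_s^2ds$ at $t\wedge\theta$, and let $t\to\infty$. Dominated and monotone convergence give

$$\mathbb E[\theta]=\mathbb E[W_\theta^2],\qquad6\,\mathbb E\int_0^\theta W_s^2\,ds=\mathbb E[W_\theta^4].$$

By continuity of the paths, $W_\theta^2=\max(\beta,W_Y^2)$, so the right sides are $L$ and $M$. ∎
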